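\documentclass[]{article}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage{latexsym}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\prf}{\noindent{\it Proof.} }
\newcommand{\cbdo}{\hfill$\Box$}
\newcommand{\gain}{\operatorname{gain}}

\begin{document}

\title{The Erd\H{o}s intersection problem:\\ an exact formula for every fixed $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f(n,k)$ be the least size of an $n$-vertex graph which has at least
$k$ edges in common with each of its relabellings.  \.Zak recently showed
that $f(n,4)=2n-4$ for large $n$, and Fang and Hou that $f(n,5)=2n-2$.
We extend these exact results to every fixed $k\geq4$.  Let $g(N,a,r)$ be
the least size of an $N$-vertex graph in which any $a$ vertices together
meet at least $r$ edges.  For $k\notin\{4,9\}$ and large $n$ we prove that
\[
 f(n,k)=\min_{1\leq a<\sqrt k}\left\{\binom a2+a(n-a)+
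 g\Bigl(n-a,a,\Bigl\lceil\frac{k-a^2}2\Bigr\rceil\Bigr)\right\}.
\]
If also $k\neq6$, every extremal graph is the join of a clique with an
extremal graph for $g$.  For $k=4$ and $k=9$ the only extremal graphs are
$K_{2,n-2}$ and $K_{3,n-3}$.  We deduce that $f(n,k)$ is eventually the
sum of a linear and a periodic function of $n$.
\end{abstract}

\section{Introduction}

Graphs are finite and simple unless we say otherwise.  For an injection
$p$ from a subset of $V(G)$ into $V(G)$, let $I_G(p)$ count the edges
which $p$ sends to edges.  Let $I(G)$ be the minimum of $I_G(\sigma)$
over all permutations $\sigma$ of $V(G)$, and put
\[
 f(n,k)=\min\{e(G):|V(G)|=n,\ I(G)\geq k\}.
\]
Graphs attaining this minimum are called \emph{extremal}.

Erd\H{o}s raised the problem of determining $f(n,k)$ in 1977, when the
cases $k\leq3$ were already known.  Its history is described
in~\cite{FH,zakA}, a more general setting in~\cite{MRS}, and bounds for
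arbitrary $k$ in~\cite{zak1}.  The next two cases were settled only
recently, both for large $n$.  Fang and Hou~\cite{FH} proved that
Mullin's wheel is optimal for $k=5$, so that $f(n,5)=2n-2$.
\.Zak~\cite{zak4}, sharpening his asymptotic result~\cite{zakA}, proved
that $K_{2,n-2}$ is optimal for $k=4$, so that $f(n,4)=2n-4$.

We treat all fixed $k\geq4$ at once, with no error term.  For
$A\subseteq V(J)$, let $e^+_J(A)$ be the number of edges of $J$ with at
least one end in $A$.  Call $J$ an \emph{$(a,r)$-graph} if
$e_J^+(A)\geq r$ for every $a$-set $A$, and let $g(N,a,r)$ be the least
size of an $(a,r)$-graph of order $N$.

\begin{thm}\label{main}
Fix $k\geq4$, put $r_a=\lceil(k-a^2)/2\rceil$, and let $n$ be
sufficiently large.
\begin{enumerate}
\item If $k=a^2$ with $a\in\{2,3\}$, then $f(n,k)=a(n-a)$, and
$K_{a,n-a}$ is the only extremal graph.
\item If $k\notin\{4,9\}$, then
\begin{equation}\label{formula}
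 f(n,k)=\min_{1\leq a<\sqrt k}
 \left\{\binom a2+a(n-a)+g(n-a,a,r_a)\right\}.
\end{equation}
\item If $k\notin\{4,6,9\}$, the extremal graphs are exactly the joins
$K_a\vee J$ in which $a$ attains the minimum in \eqref{formula} and $J$
is an $(a,r_a)$-graph of order $n-a$ and minimum size.
\end{enumerate}
\end{thm}

\begin{thm}\label{periodic}
For every $k\geq4$ there are positive integers $M,M'$ such that
$f(n+M,k)=f(n,k)+M'$ for all sufficiently large $n$.
\end{thm}

The upper bound in \eqref{formula} generalizes Mullin's example.  Let $J$
be an $(a,r)$-graph, and take two copies of $K_a\vee J$ on one vertex
set, with cliques $C$ and $C'$.  A vertex of $C\cap C'$ lies on $n-1$
common edges.  If $C\cap C'=\emptyset$, the common edges include the
$a^2$ edges between $C$ and $C'$, the edges of the first copy of $J$
meeting $C'$, and the edges of the second copy of $J$ meeting $C$.  Thus,
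for large $n$,
\begin{equation}\label{upper}
 f(n,k)\leq\binom a2+a(n-a)+g(n-a,a,r)
 \qquad\text{whenever }k\leq a^2+2r.
\end{equation}
In the same way $I(K_{a,n-a})\geq a^2$ for large $n$.

No permutations occur on the right of \eqref{formula}, and for small $k$
it is easy to evaluate.  For large $N$ we have
$g(N,1,r)=\lceil rN/2\rceil$, $g(N,2,1)=\lfloor N/2\rfloor$ and
$g(N,2,2)=\lceil2N/3\rceil$.  This recovers the theorem of Fang and Hou
and gives
\[
 f(n,6)=\Bigl\lfloor\frac{5n}2\Bigr\rfloor-4,\quad
 f(n,7)=\Bigl\lceil\frac{5n-5}2\Bigr\rceil,\quad
 f(n,8)=\Bigl\lceil\frac{8n-13}3\Bigr\rceil.
\]
We do not obtain a closed expression for $g$ in general, nor an explicit
lower bound on $n$.  In particular, we do not decide whether
$f(n,4)=2n-4$ for every $n\geq6$.  The uniqueness of $K_{2,n-2}$ does
fail at $n=13$: the graph $K_5\cup2K_4$ has $22$ edges, and two copies of
it partition the vertices into at most nine common cliques, which span at
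least four edges.

The packing part of the proof follows the core--buffer method of Fang and
Hou~\cite{FH}, as developed in~\cite{zak4}.  Lemma~\ref{sparse} is their
list-packing lemma with a different constant, Lemma~\ref{absorb} is a
variant of their absorption step, and Lemma~\ref{bipartite} starts from
the degree identity in \.Zak's defect lemma.  Our core is the kernel of a
sunflower of neighbourhoods, and it turns out to be joined to almost all
other vertices.  The main difficulty is to show that not a single edge at
the core is missing.  A missing edge may save only two common edges, so
we need to know that the rest of the graph has nothing to spare, although
we cannot describe it.  This is the purpose of Lemma~\ref{tight}, the
main new step: if every $a$-set met more than $r$ edges, a local operation
would give a sparser $(a,r)$-graph.

\section{Packing tools}

Let $F_1,F_2$ be graphs of order $N$, and let $Y$ be a bipartite graph of
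forbidden pairs between their vertex sets.  A \emph{list packing} is a
bijection $V(F_1)\to V(F_2)$ which uses no forbidden pair and sends no
edge to an edge.  For $K=3$ the next lemma is~\cite[Lemma~2.3]{FH}, and
the same proof applies.

\begin{lem}\label{sparse}
Let $N\geq2$ and $\varepsilon=1/(64K+16)$.  If $e(F_1),e(F_2)\leq KN$ and
$F_1,F_2,Y$ have maximum degree at most $\varepsilon N$, then there is a
list packing.
\end{lem}

\prf
Take a uniformly random bijection.  A bad event says that a given
forbidden pair is used, or that a given edge is sent to a given edge in a
given direction.  The bad events involving any one vertex have total
probability at most
\[
 \frac{\varepsilon N\cdot2KN}{N(N-1)}+\varepsilon\leq\frac1{16}.
\]
Joining two events when they involve a common vertex gives a negative
dependency graph~\cite{LS}.  Give each event a weight equal to twice its
probability.  An event involves at most four vertices, so its neighbours
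have total weight at most $1/2$, and the lopsided local lemma applies.
\cbdo

\medskip
In this section and the next, $G=G_n$ is a sequence of graphs of orders
$n\to\infty$ with $e(G)=O(n)$, and conclusions hold for large $n$.  A
\emph{buffer with core $C$ and parameters $(a,q)$}, where $a,q$ are
constants, is a set $B\subseteq V(G)\setminus C$ such that
\begin{enumerate}
\item $|C|=a$ and $|B|\to\infty$;
\item every $b\in B$ is adjacent to all of $C$ and to exactly $q$ other
vertices;
\item the sets $N[b]\setminus C$, $b\in B$, are pairwise disjoint.
\end{enumerate}

\begin{lem}\label{absorb}
Let $G$ have a buffer with core $C$.  Let $p:S\to T$ be a bijection
between vertex sets of bounded size with $C\subseteq S\cap T$, and
suppose that $\min\{d(x),d(p(x))\}=O(1)$ for all $x\in S$.  Then
\[
 I(G)\leq I_G(p)+e\bigl(p(C),V(G)\setminus T\bigr)
 +e\bigl(p^{-1}(C),V(G)\setminus S\bigr).
\]
\end{lem}

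\prf
Fix $K$ with $e(G)\leq Kn/2$, and take $\varepsilon$ from
Lemma~\ref{sparse}.  Let $X_1$ consist of $S\cup T$, all vertices of
degree above $\varepsilon n/3$, and, for each $x\in S$, the neighbours of
whichever of $x,p(x)$ has smaller degree.  This set is bounded.  Discard
the buffer vertices $b$ for which $N[b]\setminus C$ meets $X_1$.

The arcs $x\to p(x)$ divide $X_1$ into directed cycles and paths, some of
which may be single vertices.  Close each path into a cycle through its
own buffer vertex, and let $B_1$ be the set of buffer vertices used.
Interchange each vertex of $X_2=N(B_1)\setminus C$ with a further buffer
vertex, and let these form $B_2$.  We obtain a permutation $\tau$ of
$X=X_1\cup B_1\cup X_2\cup B_2$ extending $p$.

Suppose that $\tau$ sends an edge $xy$ with $x\notin S$ to an edge.  Then
$x$ or $\tau(x)$ lies in $B_1\cup B_2$.  In the first case either
$y\in C$, or $x\in B_1$ and $y\in X_2$.  The latter is impossible, as the
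image would join $X_1\setminus C$ to $B_2$.  So the image joins $p(C)$ to
$V(G)\setminus T$.  In the second case, symmetrically, $xy$ joins
$p^{-1}(C)$ to $V(G)\setminus S$.  Hence $I_G(\tau)$ satisfies the
claimed bound.

Put $R=V(G)\setminus X$, and forbid $u\mapsto w$, for $u,w\in R$, if $ux$
and $w\tau(x)$ are edges for some $x\in X$.  Both $x$ and $\tau(x)$ can
have neighbours in $R$ only if one is in $X_2$ and the other in $B_2$.  A
vertex of $R$ has at most one neighbour in $B_2$, so on either side it
lies in at most $\varepsilon n/3+q|X_2|$ forbidden pairs.
Lemma~\ref{sparse}, applied to two copies of $G[R]$, extends $\tau$ with
no further common edge. \cbdo

\section{The core and the buffer}

Throughout this section $G$ has a buffer with core $C$ and parameters
$(a,q)$, and $J=G-C$.  For $v\in V(J)$, let $m(v)$ be the number of core
vertices which $v$ \emph{misses}, that is, to which it is not adjacent.
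Call $v$ \emph{full} if $m(v)=0$ and \emph{deficient} otherwise.

A \emph{placement} is an injection $\phi:C\cup W\to V(J)$, where
$W\subseteq V(J)$ is bounded and $\min\{d(x),d(\phi(x))\}=O(1)$ for all
$x$.  Its \emph{gain} is the number of non-edges between $C$ and $W$ sent
to edges, minus the number of edges inside $W$ sent to edges.  With
$A=\phi(C)$, its \emph{cost} is
\[
 \kappa(\phi)=e(A,V(J)\setminus A)+I_G(\phi|_C)
 -\sum_{v\in A}m(v)-\gain(\phi).
\]
The first two terms add up to at most $e_J^+(A)$.  Writing
$\operatorname{im}\phi$ for the image, we have
\begin{equation}\label{cost}
 I_G(\phi)+e(A,V(G)\setminus\operatorname{im}\phi)=a^2+\kappa(\phi).
\end{equation}

\begin{lem}\label{two}
Let $\phi,\psi$ be placements with domains $C\cup W$ and $C\cup W'$.
Suppose that all vertices of $\psi(C)$ are full, that
$\operatorname{im}\psi$ avoids $N[W]$, and that $\operatorname{im}\phi$
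avoids $W'$.  Then
\[
 I(G)\leq a^2+\kappa(\phi)+\kappa(\psi).
\]
\end{lem}

\prf
Apply Lemma~\ref{absorb} to $p=\phi\cup\psi^{-1}:S\to T$.  An edge
between $C\cup W$ and $\operatorname{im}\psi$ has an end in $C$, so its
image joins $\phi(C)$ to $T\setminus\operatorname{im}\phi$.  By
\eqref{cost}, the common edges of this kind, together with $I_G(\phi)$
and $e(\phi(C),V(G)\setminus T)$, contribute at most $a^2+\kappa(\phi)$.
The remaining terms are $I_G(\psi)$ and $e(\psi(C),V(G)\setminus S)$.
They contribute at most $\kappa(\psi)$, because the $a^2$ edges from
$\psi(C)$ to $C$ are not counted. \cbdo

\medskip
In particular, for any $a$-set $A$ of full vertices of bounded degree,
\begin{equation}\label{basic}
 I(G)\leq a^2+2e_J^+(A).
\end{equation}
We shall often use the following two relations, valid when $2a+q=t+1$:
\begin{align}
 a^2+2a(q-1)&=2ta-3a^2\leq t^2/3,\label{quad1}\\
 a^2+2(a-1)q-1&=2t(a-1)-3(a-1)^2\leq t^2/3.\label{quad2}
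\end{align}

\begin{lem}\label{core}
Suppose that $2a+q\leq t+1$ and $I(G)>t^2/3$ for a fixed integer $t$.
Then $a\geq1$ and $2a+q=t+1$.  Moreover, all but $o(n)$ vertices of $J$
are full and have degree at least $q$ in $J$.
\end{lem}

\prf
If $a=0$, Lemma~\ref{absorb} gives $I(G)=0$.  By \eqref{basic} and
$a^2+2a(t-2a)\leq t^2/3$, fewer than $a$ full vertices have degree at
most $t-2a$ in $J$.  Hence $q=t+1-2a$, and it remains to count deficient
vertices.

Suppose that, along a subsequence, some $x\in C$ is missed by $\Omega(n)$
vertices.  For a suitable constant $L$ these include an independent set
$U\subseteq V(J)$ of $L+q+1$ vertices of degree at most $L$.  Choose a
set $A$ of $a$ buffer vertices with $N_J[A]\cap N_J[U]=\emptyset$, and
fix $b\in A$ and $v\in U$.  Let $\phi$ send $x$ to $v$, the rest of $C$
onto $A\setminus\{b\}$, and a subset of $U$ onto $N_J(v)$.  Let $\psi$
send $C$ onto $A$ with $\psi(x)=b$, and a subset of $U\setminus\{v\}$
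onto $N_J(b)$.  Then $\kappa(\phi)\leq(a-1)q-1$ and
$\kappa(\psi)\leq(a-1)q$.  Lemma~\ref{two} and \eqref{quad2} give
$I(G)\leq t^2/3$, a contradiction. \cbdo

\medskip
The next two lemmas handle $k=4,6,9$.  In these cases the core can be
sent to a set which no edge of $J$ leaves, and so a deficient vertex does
not immediately yield a gain.

\begin{lem}\label{bipartite}
Let $a\in\{2,3\}$ and $q=0$.  If $I(G)\geq a^2$ and $e(G)\leq a(n-a)$,
then $G=K_{a,n-a}$.
\end{lem}

\prf
Neighbourhoods and degrees in this proof refer to $J$.  Put
$h(v)=d(v)-m(v)$ and $\xi(v)=d(v)-2m(v)$.  The bound on $e(G)$ reads
\begin{equation}\label{defect}
 2e(C)+\sum_{v\in V(J)}\xi(v)\leq0.
\end{equation}
Let $U$ be the set of deficient vertices with $\xi\leq0$.  A vertex
outside $U$ is either full and isolated or has $\xi\geq1$.  So the lemma
follows if $U=\emptyset$, and we assume otherwise.

Sending $C$ into the buffer costs $0$, so by Lemma~\ref{two} no placement
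has negative cost.  Send a set $Q\subseteq C$ onto a clique
$A\subseteq U$, and the rest of $C$ into the buffer.  However some
vertices of $U$ are then placed, we must have
\begin{equation}\label{gain}
 \gain\leq\sum_{v\in A}h(v)-|A|(|A|-1)+e(Q).
\end{equation}
The case $A=\{v\}$ gives $h(v)\geq0$, so $v$ has a neighbour, and also
the following.
\begin{itemize}
\item[(P)] If $l$ vertices of $U$ missing the same core vertex can be
mapped injectively into $N(v)$ with no common edge, then $h(v)\geq l$.
\end{itemize}
Thus $1\leq h\leq m$ on $U$.  Taking $l=2$ we get:
\begin{itemize}
\item[(Q)] If $v\in U$ has $h(v)=1$ and two vertices of $U$ miss the same
core vertex, then these two are adjacent and $N(v)$ is a clique.
\end{itemize}
As $a\leq3$, any two vertices with $m\geq2$ miss a common core vertex.

\smallskip
\noindent\emph{Step 1: no $v\in U$ has $h(v)=1$ and $m(v)\geq2$.}
Suppose $v$ does.  Given $v'\in N(v)\cap U$, take $A=\{v,v'\}$ and any
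pair $Q$ missed by $v$.  We can gain $m(v')$.  If $m(v')=1$, send $v$ to
another of its neighbours.  If $m(v')\geq2$, then (Q) gives two common
neighbours of $v,v'$; send $v$ to one and, if $m(v')=3$, send $v'$ to the
other.  So \eqref{gain} forces $\xi(v')=0$ and $e(Q)=1$.  Any other
vertex with $\xi<0$ would be adjacent to $v$ by (Q), so
$\xi(v)=1-m(v)$ is the only negative term in \eqref{defect}.  If $v'$
exists, then $2e(C)\geq m(v)(m(v)-1)$.  If not, $v$ has $m(v)+1$
neighbours with $\xi\geq1$.  Both contradict \eqref{defect}.

\smallskip
Let $Y$ be the set of vertices with $\xi<0$.  By Step~1, they have $m=3$,
$h=2$, degree five and $\xi=-1$.  In particular $e(C)\leq|Y|/2$.

\smallskip
\noindent\emph{Step 2: $|Y|\leq2$.}
Let $|Y|\geq3$.  By (P), $Y$ contains an edge $vv'$.  If $Y$ is not a
clique, (P) shows that any three neighbours of $v$ span at least two
edges, so $v,v'$ have two common neighbours.  Sending two nonadjacent
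vertices of $Y$ to them gains $4$, contrary to \eqref{gain} for
$A=\{v,v'\}$.  So $Y$ is a clique.  For a triangle $A\subseteq Y$ the
gain is at most $e(C)\leq\min\{3,|Y|/2\}$.  Fixing one further vertex of
$Y$ gains $3$, and fixing two gains $5$.  Hence $|Y|=3$ and the gain is
at most $1$.  The nine edges leaving $A$ must then end in distinct,
pairwise adjacent vertices.  Each of these has $\xi\geq3$, contrary to
\eqref{defect}.

\smallskip
Thus $e(C)\leq1$, and at most $|Y|-2e(C)$ non-isolated vertices lie
outside $U$.

\smallskip
\noindent\emph{Step 3: no $v\in U$ has $h(v)=m(v)=1$.}
Suppose $v$ does.  If $y\in Y$, then by (Q) the vertices $v,y$ are
adjacent and have a common neighbour.  Take $A=\{v,y\}$ and a nonadjacent
pair $Q$, and send $y$ to that neighbour.  This gains $2$, contrary to
\eqref{gain}.  So $Y=\emptyset$, $e(C)=0$ and $N(v)\subseteq U$.  For
$v'\in N(v)$ and $A=\{v,v'\}$ the gain is at most $m(v')-1$.  If
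$m(v')=1$, we gain $1$ by sending $v$ to its other neighbour.  If
$m(v')=2$, then $|U|\geq5$, so (Q) gives a common neighbour, and sending
$v'$ there gains $2$.  Hence both neighbours of $v$ have $m=3$.  By (Q)
they are adjacent to all other vertices of $U$, and $|U|=7$.  For the
triangle $A=N[v]$ we can therefore gain $2$, while \eqref{gain} allows
only $1$.

\smallskip
Now $m\geq h\geq2$ on $U$.

\smallskip
\noindent\emph{Step 4: no $v\in U$ has $h(v)=2$.}
Otherwise choose such a $v$, in $Y$ if possible.  It has at least three
neighbours in $U$; let $u_1,u_2,u_3$ be any three.  Some core vertex is
missed by $u_1$ and by two of $v,u_2,u_3$.  If $u_1$ were adjacent to
neither $u_2$ nor $u_3$, this triple would span at most two edges and
could be mapped onto $\{u_1,u_2,u_3\}$ with no common edge, contrary to
(P).  So $u_1,u_2,u_3$ span at least two edges, say $u_1u_2$ and
$u_1u_3$.

Some nonadjacent pair $Q$ is missed by two vertices of $U$.  This follows
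from $|U|\geq4$ if $e(C)=0$, and from $|Y|=2$ if $e(C)=1$.  Take
$A=\{v,u_1\}$ and send these two vertices to $u_2,u_3$.  The gain is at
least $3$, and is $4$ unless $u_2u_3$ is an edge.  By \eqref{gain} and
symmetry, $u_1u_2u_3$ is a triangle and $h(u_i)=m(u_i)=3$ for each $i$.
For $A=\{v,u_1,u_2\}$ the gain is at most $2+e(C)$, and fixing $u_3$
gains $3$.  So $e(C)=1$, and all five neighbours of $v$ lie in $U$.  They
are pairwise adjacent and have $m=3$, so fixing two of them gains $5$, a
contradiction.

\smallskip
We are left with $a=3$, $e(C)=0$, and a $6$-regular graph $J[U]$ in which
every vertex has $m=3$.  If no edge lies in two triangles, four
neighbours of a vertex span a matching and can be permuted with no common
edge, contrary to (P).  So there are a triangle $A$ and a vertex
$u\notin A$ with at least two neighbours in $A$.  Here \eqref{gain}
allows a gain of $3$.  If there is a second vertex like $u$, sending two
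nonadjacent vertices of $U$ to these two gains at least $4$; should $U$
have no such pair, then $J[U]=K_7$ and we gain $5$.  Otherwise $A$ has at
least nine further neighbours, two of which are not adjacent to $u$.
These two and $u$ can be permuted with no common edge, which again gains
at least $4$. \cbdo

\begin{lem}\label{six}
Let $a=2$ and $I(G)\geq6$.  Suppose that the number of components of $J$
consisting of two adjacent full vertices tends to infinity.  Then
$e(G)\geq2n-3+\lfloor(n-2)/2\rfloor$.
\end{lem}

\prf
Call the vertices of these components \emph{spare}, and let $C=\{x,y\}$.
Sending $C$ onto one such component costs $e(C)$.  By Lemma~\ref{two},
$xy$ is an edge and every placement has positive cost.  It suffices to
prove that
\begin{equation}\label{sixsum}
 \sum_{v\in V(J)}\bigl(d_J(v)-2m(v)-1\bigr)\geq-1.
\end{equation}
If all vertices are full, this holds because at most one is isolated in
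$J$.  So let $z$ miss $x$.  If $d_J(v)\leq m(v)$, send $x$ to a spare
vertex, $z$ to its neighbour and $y$ to $v$; the cost is at most $0$.
Thus $d_J(v)>m(v)$ for all $v$, and only deficient vertices give negative
terms.  No vertex $z'\neq z$ misses $y$, since otherwise we could send
$x,y$ to nonadjacent spare vertices and $z,z'$ to their neighbours at
cost $0$.

If $m(z)=2$, then by symmetry $z$ is the only deficient vertex, and
\eqref{sixsum} can fail only if $d_J(z)=3$ and all neighbours of $z$ are
leaves of $J$.  Sending $C$ onto $z$ and one of these leaves, and $z$ to
another, costs $0$.

So all deficient vertices miss only $x$, and \eqref{sixsum} can fail only
if two of them, $v$ and $v'$, have degree two in $J$.  Send $x$ to $v$.
If $vv'$ is an edge, send $y$ to $v'$ and $v$ to its other neighbour.  If
not, send $y$ to a spare vertex and $\{v,v'\}$ onto $N_J(v)$.  In both
cases the cost is at most $0$. \cbdo

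\section{Sparsest $(a,r)$-graphs}

Fix $a,r\geq1$.  The \emph{density} of a graph is its size divided by its
order.  Write $H^\infty$ for the union of infinitely many disjoint copies
of $H$, and call $H$ \emph{robust} if $H^\infty$ is an $(a,r)$-graph.
Let $\gamma=\gamma(a,r)$ be the infimum of the densities of robust
graphs; clearly $\gamma\geq1/2$.  Copies of a robust graph, together with
one clique of bounded order greater than $r$, show that
\begin{equation}\label{gupper}
 g(N,a,r)\leq(\gamma+o(1))N.
\end{equation}

We need two standard facts about covers.  First, every finite multigraph
$(V,E)$ has finite covers of arbitrarily large girth.  Indeed, the cover
on $V\times\mathbb Z_2^E$, in which traversing an edge changes the
corresponding coordinate, has at least twice the girth.  Second, let $S$
be a finite set in a cover of $H$, and let the \emph{layer} $S_i$ consist
of the vertices of $H$ with at least $i$ lifts in $S$.  The layers have
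the same total size and degree sum as $S$.  An edge meeting $j$ layers
has at least $j$ lifts meeting $S$, so
\begin{equation}\label{layers}
 \sum_i e_H^+(S_i)\leq e^+(S).
\end{equation}

The \emph{type} of a vertex is the rooted ball of radius $a$ around a
lift of it in the universal cover.  The next lemma uses the familiar way
of realizing tree statistics by graphs of large girth; see
Elek~\cite{Elek}.

\begin{lem}\label{model}
Let $\mathcal T$ be the set of types occurring in some graph.  Among the
graphs with all types in $\mathcal T$ there is one of minimum density,
and it can be chosen with girth greater than $3a$.
\end{lem}

\prf
An edge at the root of a type splits it into a near and a far rooted
tree.  Truncate both at depth $a-1$, and label the half-edge with the
resulting pair $(T,T')$.  In any graph the labels $(T,T')$ and $(T',T)$
occur equally often.  These equations define a nonempty rational polytope
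of probability vectors on $\mathcal T$.  The density is a linear function
on it, and so is minimized at a rational point.

Take an even number of vertices of each type, in these proportions, and
pair up half-edges with opposite labels.  By induction on $i\leq a-1$,
the near side of each half-edge in the universal cover agrees with its
label up to depth $i$.  Hence all vertices of this multigraph have their
intended types.  Pass to a finite cover of large girth. \cbdo

\medskip
Fix one such graph for each $\mathcal T$, and call it the \emph{model} of
$\mathcal T$.

\begin{lem}\label{transfer}
Let $J$ run through graphs of orders $N\to\infty$ with
$e(J)\leq(\gamma+o(1))N$.  Let $X\subseteq V(J)$ have size $o(N)$, and
suppose that $e_J^+(A)\geq r$ for every $a$-set $A$ avoiding $X$.  Then,
for large $N$:
\begin{enumerate}
\item $e(J)\geq\gamma N-O(|X|+1)$;
\item the vertices of degree at least $2r+2$ have total degree $o(N)$;
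\item there is a robust graph $H$ of density $\gamma$ and girth greater
than $3a$, from a finite list depending only on $a,r$, with the following
property.  Whenever $S\subseteq V(H^\infty)$ and $Y\subseteq V(J)$
satisfy $|S|,|Y|\leq a$ and $e^+(S)\leq r$, there is
$S'\subseteq V(J)\setminus(X\cup Y)$ with the same size and degree sum as
$S$ and with $e_J^+(S')\leq e^+(S)$.
\end{enumerate}
\end{lem}

\prf
Classify the nonempty sets $S\subseteq V(J)\setminus X$ with $|S|\leq a$
and $e_J^+(S)\leq r$ by size, degree sum and $e_J^+(S)$.  A class is
\emph{rare} if it does not have $2a$ disjoint members.  Enlarge $X$ by
$O(1)$ vertices to a set $X'$ meeting every member of every rare class.
Put $L=r+1$.  Add a clique of order $L+1$ and join it to all of $X'$.
Then split each vertex of degree $d\geq2L$ into $\lfloor d/L\rfloor$
vertices with degrees in $[L,2L)$.  Call the result $J^*$.

A nonempty set of at most $a$ vertices meeting at most $r$ edges of $J^*$
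consists of unaltered vertices outside $X'$, and so belongs to a class
which is not rare.  Given several such sets of total size at most $a$, we
can replace them one by one with disjoint members of the same classes
avoiding $Y$.  It follows that $J^*$ is robust.  If $\Sigma$ is the total
degree in (2), then $J^*$ has at least $N+\Sigma/(3L)$ vertices, and so
\[
 e(J)+O(|X|+1)=e(J^*)\geq\gamma\Bigl(N+\frac{\Sigma}{3L}\Bigr).
\]
This proves (1) and (2).

Let $H$ be the model of the set of types of $J^*$.  Since
$\Delta(J^*)<2L$, there are finitely many possibilities for $H$.  Each
component induced by a set $S$ as in (3) is a tree, and it has a copy
with the same degrees in the universal cover of $J^*$.  Take the layers
of these copies and replace them as above.  By \eqref{layers} we obtain
$S'$.  In particular $H$ is robust.  Its density lies between $\gamma$
and the density of $J^*$, which is $\gamma+o(1)$.  As the list is finite,
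it equals $\gamma$ for large $N$. \cbdo

\begin{lem}\label{gperiodic}
The number $\gamma$ is rational, and $g(N,a,r)-\gamma N$ is eventually
periodic.
\end{lem}

\prf
Apply Lemma~\ref{transfer}, with $X=\emptyset$, to $(a,r)$-graphs $J$ of
minimum size.  Let $M$ be a common multiple of the orders of the graphs
in the list; then $\gamma M$ is an integer.  Add to $J$ copies of $H$ of
total order $M$.  The result is an $(a,r)$-graph, since by (3) the new
vertices of an $a$-set meeting fewer than $r$ edges could be replaced by
old ones.  Thus $g(N+M,a,r)\leq g(N,a,r)+\gamma M$ for large $N$.  On
each residue class modulo $M$, the quantity $g(N,a,r)-\gamma N$ is
eventually non-increasing, changes by integers, and is bounded below by
(1).  So it is eventually constant. \cbdo

\medskip
We now show that an optimal robust graph has no slack.  Deleting an edge
does not prove this, because an $a$-set in $H^\infty$ can profit from the
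deletion in many copies at once.  We delete some vertices instead, and
repair those broken edges whose repeated use would be harmful.

\begin{lem}\label{tight}
Let $H$ be a robust graph of density $\gamma$, girth greater than $3a$
and minimum degree at least $q\geq1$.  Suppose that
\[
 2\gamma<q+1,\qquad r>(q-1)a,\qquad r>q(a-1).
\]
Then $H^\infty$ contains an $a$-set which meets exactly $r$ edges and, if
$a\geq2$, spans an edge.
\end{lem}

\prf
Call a vertex \emph{light} if it has degree $q$.  Light vertices exist,
so $r\leq qa$.

Suppose first that $r=qa$; we may assume $a\geq2$.  Padding with light
vertices from other copies shows that $e^+(T)\geq q|T|$ whenever
$|T|\leq a$.  In particular, light vertices are pairwise nonadjacent.  If
equality holds for a connected $T$ with $2\leq|T|\leq a$, padding gives
the required set.  Otherwise delete a light vertex $v$.  A connected set
of at most $a$ vertices in $H-v$ contains at most one neighbour of $v$,
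and if it contains one, its inequality in $H$ was strict.  So $H-v$ is
robust.  As $q>\gamma$, its density is below $\gamma$, a contradiction.

Now let $r<qa$.  Then $q\geq2$, and any $a$-set meeting exactly $r$ edges
spans an edge.  Suppose that every $a$-set meets more than $r$ edges.  By
a \emph{forest} we mean a finite set $S\subseteq V(H^\infty)$ inducing no
cycle.  Put
\[
 u(S)=e^+(S)-(q-1)|S|,\qquad b=r-(q-1)a\geq1.
\]
For a forest, $u(S)$ is the number of components plus
$\sum_{v\in S}(d(v)-q)$.  Removing a leaf or an isolated vertex does not
increase it.  Hence every forest with $u(S)\leq b$ has fewer than $a$
vertices.  For $0\leq x\leq b$, let $\pi(x)$ be the largest size of a
forest with $u(S)\leq x$.  Then $\pi(0)=0$ and $\pi(b)\leq a-1$.

Let $K$ be a component of the subgraph of $H$ induced by the light
vertices, and let $\ell=|K|$.  A connected $a$-subset of $K$ would have
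$u=1$, so $\ell<a$, $K$ is a tree and $u(K)=1$.  The edges leaving $K$
end in distinct vertices $w_1,\ldots,w_D$, none of them light, where
$D=(q-2)\ell+2\geq q$.

An \emph{$i$-branch} is a connected set $T$ in $H-K$ with $w_i\in T$ and
$|T|\leq a$.  Its \emph{price} is $u(T)-1$, which is positive.  A
\emph{selection} consists of a forest $S$, with price $u(S)$, and a list
of branches.  Its size and price are the sums over these parts.  For
$E\subseteq\{1,\ldots,D\}$ and $0\leq x<b$, let $\pi_E(x)$ be the largest
size of a selection of price at most $x$ whose branches have distinct
indices, all in $E$.  By the girth condition, such branches together with
$K$ induce a tree, and its value of $u$ exceeds their total price by one.
Placing $S$ in other copies of $H$, we get
\begin{equation}\label{sandwich}
 \pi(x)\leq\pi_E(x)\leq\pi(x+1)-\ell\qquad(0\leq x<b).
\end{equation}
Since $a-b=qa-r\leq q-1$, summation gives
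\begin{equation}\label{area}
 0\leq\Phi(E):=\sum_{x=0}^{b-1}\bigl(\pi_E(x)-\pi(x)\bigr)
 \leq a-1-b\ell\leq q-1-\ell.
\end{equation}
Start with $E=\emptyset$, and add an index to $E$ as long as doing so
raises $\Phi$ by at least two.  At the end $|E|\leq(q-2)/2$.  For each
$i\notin E$, the functions $\pi_{E\cup\{i\}}$ and $\pi_E$ now differ at
no more than one point, and there by one.  Call this point
\emph{exceptional for $i$}.

\smallskip
\noindent\emph{Claim.  A selection of price $x<b$ whose branches have
indices outside $E$, with repetitions allowed, has size at most
$\pi_E(x)+1$.}

\smallskip
Define the \emph{excess} of a selection of price $y<b$ as its size minus
$\pi_E(y)$.  Suppose that adding an $i$-branch $T$, with $i\notin E$,
raises the price from $y'$ to $y$ and the excess by $\delta>0$.  Then
\[
 \pi_{E\cup\{i\}}(y)\geq\pi_E(y')+|T|=\pi_E(y)+\delta,
\]
so $\delta=1$ and $y$ is exceptional for $i$.  Take a counterexample to
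the claim with as few branches as possible, and let $x$ be its price.
Each of its branches raises the excess when added last, so $x$ is
exceptional for every index that occurs.  Build the selection from its
forest, which has excess at most $0$, one branch at a time.  Every step
but the last ends at a price below $x$, and so does not raise the excess.
The last step raises it by at most one.  This contradiction proves the
claim.

\smallskip
Form $H'$ from $H-K$ by adding a matching which joins each $w_i$ with
$i\in E$ to some $w_j$ with $j\notin E$.  Let $A$ be an $a$-set in
$(H')^\infty$, and consider the components it induces in $(H-K)^\infty$.
Each contains at most one of the $w_i$.  Regard those containing some
$w_i$ with $i\notin E$ as branches, and the rest as a forest.  At each
$w_i$ with $i\in E$, a new edge replaces the lost one.  Hence this
selection has price at most $e^+_{(H')^\infty}(A)-(q-1)a$.  If $A$ met
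fewer than $r$ edges, the price would be less than $b$, and the claim and
\eqref{sandwich} would give
\[
 a\leq\pi_E(b-1)+1\leq\pi(b)\leq a-1.
\]
Therefore $H'$ is robust.

In passing to $H'$ we lose $\ell$ vertices and $(q-1)\ell+1-|E|$ edges.
If $q=2$, then $\ell=1$ by \eqref{area}.  So for all $q\geq2$,
\[
 (q-1)\ell+1-|E|-\frac{(q+1)\ell}2
 =\frac{(q-3)\ell}2+1-|E|\geq\frac{q-1}2-|E|>0.
\]
Thus more than $\gamma\ell$ edges are lost, and $H'$ has density below
$\gamma$, a contradiction. \cbdo

\section{Proofs of Theorems~\ref{main} and~\ref{periodic}}

Fix $k\geq4$, and let $G=G_n$ be any sequence of extremal graphs of
orders tending to infinity.  We show that, along a subsequence, one of
the following holds.
\begin{itemize}
\item[(A)] $k=a^2$ with $a\in\{2,3\}$, and $G=K_{a,n-a}$.
\item[(B)] $k=6$ and $e(G)\geq2n-3+\lfloor(n-2)/2\rfloor$.
\item[(C)] $G=K_a\vee J$, where $1\leq a<\sqrt k$ and $J$ is an
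$(a,r_a)$-graph.
\end{itemize}

\subsection{Finding the core}

By \eqref{upper} we have $e(G)=O(n)$, so we may assume that
$e(G)/n\to c$.  Put $t=\lfloor2c\rfloor-1$.  We claim that
\begin{equation}\label{klarge}
 k>\frac{t^2}3,\qquad\text{and}\qquad
 k>\frac{t^2}3+1\quad\text{if }2c>t+1.
\end{equation}
This is clear for $t\leq2$.  For $t\geq3$, let $a_0$ be the integer
nearest to $t/3$, and put $d=t+1-2a_0\geq2$.  Then
$a_0^2+2a_0(d-1)=\lfloor t^2/3\rfloor$.  In a $d$-regular graph of girth
greater than $a_0$, a connected set of $j\leq a_0$ vertices meets
$(d-1)j+1$ edges.  After one edge is deleted, every connected set of
$j\leq a_0$ vertices still meets at least $(d-1)j$ edges.  By
\eqref{upper} and \eqref{gupper}, it follows that $2c\leq t+1$ if
$k\leq\lfloor t^2/3\rfloor+2$, and that $2c<t+1$ if
$k\leq\lfloor t^2/3\rfloor$.  This proves \eqref{klarge}.

Let $Z$ be the set of vertices of degree at least $\log n$.  Then
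$|Z|=o(n)$ and
\[
 \sum_{v\notin Z}\bigl(d(v)+d(v,Z)\bigr)\leq2e(G).
\]
Since $2c<t+2$, there are $\Omega(n)$ vertices, all of the same degree,
with $d(v)+d(v,Z)\leq t+1$.  At most $t+2$ of them have the same closed
neighbourhood.  The sunflower lemma~\cite{ER} says that more than
$s!(l-1)^s$ distinct $s$-sets include $l$ sets whose pairwise
intersections all coincide.  Apply it to these closed neighbourhoods, let
$C$ be the common intersection, and discard the chosen vertices lying in
$C$.  We obtain a buffer of at least $\log n$ vertices with core $C$.
Pass to a subsequence on which its parameters $(a,q)$ are constant.  As
$C\subseteq Z$, we have $2a+q\leq t+1$.

By Lemma~\ref{core}, $a\geq1$ and $2a+q=t+1$, and the set $X_0$ of
vertices of $J=G-C$ which are deficient or have degree less than $q$ in
$J$ has size $o(n)$.  Consequently
\begin{equation}\label{density}
 e(J)=(c-a+o(1))n,\qquad q\leq2(c-a)<q+1.
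\end{equation}

\subsection{The exceptional values}

If $q=0$, then \eqref{basic} and \eqref{klarge} give
$(2a-1)^2/3<k\leq a^2$.  So $(a,k)$ is $(2,4)$ or $(3,9)$.  Since $G$ is
extremal, $e(G)\leq a(n-a)$, and Lemma~\ref{bipartite} gives (A).

Suppose that $q=1$ and $2c=t+1$.  Then $J$ has $n/2+o(n)$ edges and
$o(n)$ isolated vertices.  So all but $o(n)$ of its vertices lie in
components formed by two full vertices.  Now \eqref{basic} and
\eqref{klarge} give $4a^2/3<k\leq a^2+2\lceil a/2\rceil$, and $(a,k)$ is
$(2,6)$ or $(3,13)$.  In the first case Lemma~\ref{six} gives (B).  The
second is covered below.

\subsection{No edge at the core is missing}

In the remaining cases $q\geq1$.  Put $r=r_a$, so that $a^2+2r-2<k$.  By
\eqref{quad1} and \eqref{klarge} we have $r>(q-1)a$.  In particular
$r\geq q\geq1$ and $a<\sqrt k$.  By \eqref{basic},
\begin{equation}\label{full}
 e_J^+(A)\geq r\qquad\text{for every $a$-set $A$ of full vertices.}
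\end{equation}
Let $\gamma=\gamma(a,r)$.  From \eqref{upper} and \eqref{gupper} we get
$c\leq a+\gamma$.  Hence Lemma~\ref{transfer} applies to $J$ and $X_0$,
and its first part gives $\gamma=c-a$.

If there is a deficient vertex, fix one and call it $z$.  Let $X$ consist
of $X_0$ and all vertices within distance two, in $J$, of $z$ or of a
vertex of degree at least $2r+2$.  By the second part of
Lemma~\ref{transfer}, $|X|=o(n)$.  Apply the lemma again with this $X$,
and let $H$ be the graph in its third part.  As $X_0\subseteq X$, the
minimum degree of $H$ is at least $q$.

We claim that $H^\infty$ has an $a$-set $S$ with $e^+(S)=r$ which spans
fewer than $r$ edges, and spans at least one if $a\geq2$.
\begin{itemize}
\item If $2\gamma>q$, then $2c>t+1$, so \eqref{quad2} and \eqref{klarge}
give $r>q(a-1)$.  By \eqref{density}, Lemma~\ref{tight} applies and
provides $S$.  It spans at most $a-1<r$ edges.
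\item If $2\gamma=q\geq2$, then $H$ is $q$-regular.  A connected $a$-set
spans $a-1<r$ edges and meets $(q-1)a+1\leq r$ edges, hence exactly $r$.
\item If $2\gamma=q=1$, then $a=3$, $r=2$ and $H$ is a matching.  Take
the ends of an edge and one more vertex.
\end{itemize}
By Lemma~\ref{transfer} and \eqref{full}, there is an $a$-set
$A\subseteq V(J)\setminus X$ with $e_J^+(A)=r$ and the same degree sum as
$S$.  It therefore spans as many edges as $S$.  So some edge $vw$ of $J$
has $v\in A$ and $w\notin A$, and $A$ spans an edge if $a\geq2$.

If two core vertices are nonadjacent, let $\phi$ send $C$ onto $A$ so
that they go to the ends of an edge.  If $z$ exists, let $\phi$ instead
send $C$ onto $A$, a core vertex missed by $z$ to $v$, and $z$ to $w$.
By the choice of $X$, the vertex $w$ has bounded degree and
$A\cup\{w\}$ avoids $N[z]$.  In either case $\kappa(\phi)\leq r-1$, and
Lemma~\ref{two} with $\psi=\phi$ gives
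\[
 I(G)\leq a^2+2r-2<k,
\]
a contradiction.  Hence $G=K_a\vee J$, and \eqref{full} gives (C).

\subsection{Conclusion}

Since the sequence was arbitrary, every sufficiently large extremal graph
satisfies (A), (B) or (C).  The bound in (B) is the term $a=2$ of
\eqref{formula}.  Together with \eqref{upper}, this proves parts 2 and 3
of Theorem~\ref{main}.

For $k=4$, a graph as in (C) has at least $2n-2$ edges.  For $k=9$, it
has at least $3n-3$ edges if $a=1$.  If $a=2$, it has at least $3n-6$
edges, because a $(2,3)$-graph has at most one vertex of degree less than
two.  These numbers exceed the sizes $2n-4$ of $K_{2,n-2}$ and $3n-9$ of
$K_{3,n-3}$, respectively.  So (A) holds for $k\in\{4,9\}$, which proves
part 1.

Theorem~\ref{periodic} is now immediate for $k\in\{4,9\}$.  For other
$k$, Lemma~\ref{gperiodic} shows that each term in \eqref{formula} is
eventually a linear function with rational slope plus a periodic
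function.  For large $n$ only the terms of least slope can attain the
minimum, so the minimum has the same form. \cbdo

\end{document}
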